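\documentclass[conference]{IEEEtran}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}

\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}

\begin{document}

\title{Quasi-Isometry and Componentwise Reducibility of Infinite Strings: A Short Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of a theorem of Khoussainov and Takisaka on large scale geometries of infinite strings. The theorem says that there is a colour preserving quasi-isometry from one string to another exactly when both can be cut into blocks of bounded length so that each block of the first uses only colours of the matching block of the second. The original proof factors the quasi-isometry and repairs the partitions after each factor that changes the order of positions. Our proof cuts the first string at the last visits of a walk, and then merges blocks in one pass from left to right. It gives a bound on the block lengths that is linear in the size of the alphabet, and we show that linear growth is necessary. We also derive from the theorem the known results on minimal geometries and on the complexity of the quasi-isometry problem.
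\end{abstract}

\section{Introduction}

The aim of this paper is to explain, as directly as possible, why quasi-isometries between infinite strings can be made to act block by block. Quasi-isometry is the standard way of comparing spaces in geometric group theory. Khoussainov and Takisaka \cite{KT} brought it to formal languages by reading a string $\alpha\in\Sigma^\omega$ as a colouring of the metric space $\omega=\{0,1,2,\ldots\}$. Here the alphabet $\Sigma$ is finite, and position $x$ has colour $\alpha(x)$. We recall two of their definitions.

\begin{defn}\label{D:QI}
Let $A\geq 1$ and $B\geq 0$. A map $f:\omega\to\omega$ is an {\bf $(A,B)$-quasi-isometry} if
\[
|x-y|/A-B\ \leq\ |f(x)-f(y)|\ \leq\ A|x-y|+B
\]
for all $x,y$, and every position is within distance $A$ of a value of $f$. It is a quasi-isometry {\bf from $\alpha$ to $\beta$} if, moreover, $\beta(f(x))=\alpha(x)$ for all $x$. When such a map exists for some $A,B$, we write $\alpha\leq_{QI}\beta$.
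\end{defn}

The relation $\leq_{QI}$ is a preorder. We denote the associated equivalence by $\sim_{QI}$. The class $[\alpha]$ of $\alpha$ is its {\bf large scale geometry}.

For a finite word $u$, let $Cl(u)$ be the set of its colours, and let $u\sqsubseteq v$ stand for $Cl(u)\subseteq Cl(v)$. A {\bf $C$-partition} of $\alpha$ is a factorisation $\alpha=u_0u_1\ldots$ into {\bf blocks} with $1\leq |u_i|\leq C$.

\begin{defn}\label{D:CR}
Two $C$-partitions $\alpha=u_0u_1\ldots$ and $\beta=v_0v_1\ldots$ are {\bf witnessing} if $u_i\sqsubseteq v_i$ for every $i$. If witnessing $C$-partitions exist for some $C$, then $\alpha$ is {\bf componentwise reducible} to $\beta$, in symbols $\alpha\leq_{CR}\beta$.
\end{defn}

Theorem III.11 of \cite{KT}, together with its easy converse, states that $\leq_{QI}$ and $\leq_{CR}$ are the same relation. That paper covers several topics and labels no single result as its main theorem. We give this role to Theorem III.11, since it characterises the relation that the whole paper studies and has the most involved proof. We address three questions about it.

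{\em The first question} is whether the theorem has a direct proof. The obstacle is that a quasi-isometry need not preserve order, so it may carry colours across any proposed cut. The proof in \cite{KT} first bounds the size of cross-overs (Lemma II.2). It then factors the map into a monotonic injection, a monotonic surjection and finitely many atomic crossing maps (Proposition III.8). Finally, it shows that witnessing partitions can be rebuilt after one atomic crossing map (Lemma III.10), and iterates over the factors.

In Section \ref{S:proof} we use no factorisation and no intermediate strings. The idea is to let colours cross the cuts, but {\em in one direction only}. After that, a cut is harmless as soon as the next few blocks of $\beta$ bring no colour that has not appeared since the previous cut. This happens quickly because $\Sigma$ is finite. These two steps, Lemmas \ref{L:last} and \ref{L:absorb}, are the entire proof of the hard direction.

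The ingredients have precedents. That quasi-isometries of $\omega$ are nearly monotonic is the content of \cite[Lemma II.2]{KT}. Celine, Gao, Jain, Lou, Stephan and Wu \cite[Section 3]{CGJ} characterise them as the maps with bounded steps such that $f(x)<f(y)$ whenever $y-x$ exceeds a constant. Lemma \ref{L:last} is another form of this fact. The last visits used to prove it are a standard device for random walks, and they are cut points in the sense used by Peled \cite{Peled} for quasi-isometries between subsets of the line. The pigeonhole principle on colours already appears in \cite[Lemma III.10]{KT}. Our contribution is the observation that, once the error is one-sided, a single pigeonhole argument removes all of it. We know of no other published route to the theorem, although we have not been able to consult the full text of the journal version \cite{KT2} of \cite{KT}.

{\em The second question} is how long the blocks have to be. For fixed $A$ and $B$ our proof gives length $O(|\Sigma|)$. In Section \ref{S:length} we show that this order is optimal, and that the theorem fails over an infinite alphabet.

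{\em The third question} is what else becomes simple once the theorem is available. In Section \ref{S:apps} we deduce the results of \cite{KT} on minimal geometries and, in its corrected form, on the quasi-isometry problem. We do not treat B\"uchi automata or asymptotic cones.

\section{Componentwise reducibility}\label{S:proof}

\subsection{From partitions to maps}

We begin with the easy direction.

\begin{lem}\label{L:easy}
Let $\alpha=u_0u_1\ldots$ and $\beta=v_0v_1\ldots$ be $C$-partitions. Any map $f:\omega\to\omega$ that sends the positions of $u_i$ to positions of $v_i$, for every $i$, is a $(C,C)$-quasi-isometry.
\end{lem}

\begin{proof}
If $x$ is in $u_i$ and $y$ is in $u_j$, then both $|x-y|$ and $|f(x)-f(y)|$ lie between $|i-j|$ and $C|i-j|+C$. So each of the two is at most $C$ times the other plus $C$, which gives the required inequalities. Also, every $v_i$ contains a value of $f$.
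\end{proof}

\subsection{From maps to partitions}

The first step produces partitions that are witnessing except for a bounded overflow to the right.

\begin{lem}[{\bf Last Visit Lemma}]\label{L:last}
Let $f$ be an $(A,B)$-quasi-isometry from $\alpha$ to $\beta$. There are an integer $L$, depending only on $A$ and $B$, and $L$-partitions $\alpha=u_0u_1\ldots$ and $\beta=v_0v_1\ldots$ such that
\begin{equation}\label{E:overflow}
u_n\sqsubseteq v_nv_{n+1}\ldots v_{n+L}\quad\text{for all } n.
\end{equation}
\end{lem}

\begin{proof}
Put $K=\lfloor A+B\rfloor+1$ and $L=\lceil A(K+B)\rceil\geq K$. Cut $\beta$ into blocks $v_0,v_1,\ldots$ of length $K$, and let $h(x)=\lfloor f(x)/K\rfloor$ be the index of the block containing $f(x)$. We view $h$ as a walk on $\omega$. Definition \ref{D:QI} gives:
\begin{itemize}
\item[(a)] $|h(x+1)-h(x)|\leq 1$, since $A+B<K$;
\item[(b)] if $h(x)=h(y)$, then $|x-y|<A(K+B)\leq L$;
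\item[(c)] $h$ visits $0$, since $f(x)\leq A<K$ for some $x$.
\end{itemize}
By (b) the walk takes each value finitely often, so it tends to infinity. By (a) it skips no value. Hence, whenever $h(x)\leq n$, the walk visits $n$ at time $x$ or later. In view of (c), every $n$ therefore has a {\em last visit} $t_n=\max h^{-1}(n)$, and
\begin{equation}\label{E:last}
h(x)\leq n\quad\Longrightarrow\quad x\leq t_n.
\end{equation}
In particular $t_0<t_1<\ldots$. Set $t_{-1}=-1$, and let $u_n$ be the block of $\alpha$ on the positions $t_{n-1}<x\leq t_n$.

Take any position $x$ of $u_n$. Since $x>t_{n-1}$, we have $h(x)\geq n$ by \eqref{E:last}. So, by (b),
\[
t_n\leq t_{h(x)}<x+L.
\]
This shows that $|u_n|\leq L$. Together with (a) it also gives
\[
n\leq h(x)\leq h(t_n)+(t_n-x)<n+L.
\]
The colour $\alpha(x)=\beta(f(x))$ occurs in $v_{h(x)}$, so \eqref{E:overflow} holds.
\end{proof}

The second step absorbs the overflow by merging blocks.

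\begin{lem}[{\bf Absorption Lemma}]\label{L:absorb}
If $\alpha$ and $\beta$ have $L$-partitions satisfying \eqref{E:overflow}, then they have witnessing $|\Sigma|L^2$-partitions.
\end{lem}

\begin{proof}
Given $n$, consider the sets
\[
S_j=Cl(v_n\ldots v_{n+jL-1}),\qquad j\geq 1.
\]
We have $\emptyset\neq S_1\subseteq S_2\subseteq\ldots\subseteq\Sigma$, so $S_{j+1}=S_j$ for some $1\leq j\leq|\Sigma|$. Put $m=n+jL$. By \eqref{E:overflow},
\[
Cl(u_n\ldots u_{m-1})\subseteq S_{j+1}=S_j=Cl(v_n\ldots v_{m-1}).
\]
Merge $u_n,\ldots,u_{m-1}$ into one block and $v_n,\ldots,v_{m-1}$ into one block. Both have length at most $|\Sigma|L^2$. Starting with $n=0$, and continuing each time with $m$ in place of $n$, we obtain witnessing partitions.
\end{proof}

\begin{thm}[Khoussainov and Takisaka]\label{T:main}
For all $\alpha,\beta\in\Sigma^\omega$, we have $\alpha\leq_{QI}\beta$ if and only if $\alpha\leq_{CR}\beta$.
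\end{thm}

\begin{proof}
If $\alpha\leq_{QI}\beta$, apply Lemma \ref{L:last} and then Lemma \ref{L:absorb}. Conversely, given witnessing partitions, send each position of $u_i$ to the first position of the same colour in $v_i$, and apply Lemma \ref{L:easy}.
\end{proof}

Two facts that are tied to the factorisation in \cite{KT} now follow from the theorem. The second is \cite[Corollary III.9]{KT}.

\begin{cor}
The relation $\leq_{CR}$ is transitive. Furthermore, if $\alpha\leq_{QI}\beta$, then there is a strictly increasing quasi-isometry from $\alpha$ to some $\beta'\sim_{QI}\beta$.
\end{cor}

\begin{proof}
The first claim holds because $\leq_{QI}$ is transitive. For the second, take witnessing partitions and let $\beta'=(u_0v_0)(u_1v_1)\ldots$. Then $\beta'\sim_{QI}\beta$, since $Cl(u_iv_i)=Cl(v_i)$. Map each $u_i$ to its copy in $\beta'$ and use Lemma \ref{L:easy}.
\end{proof}

\section{The length of the blocks}\label{S:length}

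The alphabet enters the proof only through the factor $|\Sigma|$ in Lemma \ref{L:absorb}. This factor cannot be avoided.

\begin{prop}
For every finite $\Sigma$ with $|\Sigma|\geq 2$ there are $\alpha,\beta\in\Sigma^\omega$ with a $(1,4)$-quasi-isometry from $\alpha$ to $\beta$, but with no witnessing $C$-partitions for $C<|\Sigma|$. Over an infinite alphabet, $\leq_{QI}$ does not imply $\leq_{CR}$.
\end{prop}

\begin{proof}
Let $f$ be the permutation of $\omega$ given by
\[
\ldots\mapsto 5\mapsto 3\mapsto 1\mapsto 0\mapsto 2\mapsto 4\mapsto\ldots
\]
It moves each point by at most $2$, so it is a $(1,4)$-quasi-isometry. Let $\Sigma=\{0,\ldots,k-1\}$, and define $\beta(y)=\min\{y,k-1\}$ and $\alpha(x)=\beta(f(x))$.

Suppose that some witnessing partitions have $|u_0|=p$ and $|v_0|=q<k$. The colours of $v_0$ are $0,\ldots,q-1$, and they occur in no other block of $\beta$. Hence $x<p$ if and only if $f(x)<q$. Since $f$ is a bijection, $p=q$. But the largest even $x<p$ has $f(x)=x+2\geq p$, a contradiction.

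For the alphabet $\omega$ take $\beta(y)=y$ and $\alpha(x)=f(x)$. The same argument now excludes every value of $q$.
\end{proof}

\section{Two applications}\label{S:apps}

\subsection{Minimal large scale geometries}

For nondecreasing sequences, the next statement is \cite[Theorem II.6]{KT}.

\begin{thm}
Let $\alpha=0^{a_0}1^{a_1}0^{a_2}1^{a_3}\ldots$, where $a_n\to\infty$. Then $[\alpha]$ is minimal: if $\beta\leq_{QI}\alpha$, then $\alpha\leq_{QI}\beta$.
\end{thm}

\begin{proof}
By Theorem \ref{T:main} there are $C$-partitions $\beta=u_0u_1\ldots$ and $\alpha=v_0v_1\ldots$ with $u_i\sqsubseteq v_i$. All but finitely many positions of $\alpha$ lie in a monochromatic interval of length $2C$, and such an interval contains a whole block. Both colours occur in such intervals. So there is a constant $R$ with the following property: for every $i$ and every position $x$ of $v_i$, some $j$ with $|i-j|\leq R$ has $Cl(v_j)=\{\alpha(x)\}$.

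Let $g(x)$ be the first position of $u_j$ for such a $j$. As $u_j\sqsubseteq v_j$, the map $g$ preserves colours. It differs by at most $RC$ from the map that sends all of $v_i$ to the first position of $u_i$. The latter is a quasi-isometry of $\omega$ by Lemma \ref{L:easy}. Hence so is $g$, with larger constants.
\end{proof}

\subsection{The quasi-isometry problem}

The problem is to decide whether $\alpha\leq_{QI}\beta$, given programs that are promised to compute infinite strings $\alpha$ and $\beta$ over a fixed alphabet containing $0$ and $1$. Theorem V.2 of \cite{KT} states that it is $\Sigma^0_3$-complete. As reported in \cite{CGJ}, the journal version \cite{KT2} corrects the level to $\Sigma^0_2$. Like \cite{KT}, we use a finitely branching tree and a reduction from $Fin=\{e\mid W_e\text{ is finite}\}$, where $W_e$ is the $e$-th computably enumerable set. The set $Fin$ is $\Sigma^0_2$-complete under many-one reductions \cite{Soare}.

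\begin{thm}
The following hold:
\begin{enumerate}
\item If $\alpha\leq_{QI}\beta$, then the halting set relative to $\alpha$ and $\beta$ computes a quasi-isometry from $\alpha$ to $\beta$.
\item On computable strings, both $\leq_{QI}$ and $\sim_{QI}$ are $\Sigma^0_2$-complete.
\end{enumerate}
\end{thm}

\begin{proof}
Let $T_C$ be the tree of finite sequences $(u_i,v_i)_{i<n}$ of pairs of non-empty words of length at most $C$ such that $u_i\sqsubseteq v_i$ for all $i<n$, and $u_0\ldots u_{n-1}$ and $v_0\ldots v_{n-1}$ are prefixes of $\alpha$ and $\beta$ respectively. Each level of $T_C$ is a finite set that can be computed from $\alpha$ and $\beta$. By Theorem \ref{T:main} and K\"onig's lemma,
\[
\alpha\leq_{QI}\beta\iff\exists C\,\forall n\ (\text{level $n$ of $T_C$ is non-empty}).
\]
So both relations are $\Sigma^0_2$. The relative halting set decides whether a node has descendants on all later levels. If $T_C$ is infinite, it therefore computes an infinite path, that is, a pair of witnessing partitions. These yield a quasi-isometry as in the proof of Theorem \ref{T:main}, which proves part 1.

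For hardness, let $c_s$ be the number of elements enumerated into $W_e$ in $s$ steps, and put
\[
\beta_e=01^{1+c_0}\,01^{1+c_1}\,01^{1+c_2}\ldots
\]
This string is computable uniformly in $e$. If $W_e$ is finite, the blocks $01^{1+c_s}$ have bounded length, so $\beta_e\sim_{QI}(01)^\omega$. If $W_e$ is infinite, every $C$-partition of $\beta_e$ has two consecutive blocks without $0$. No partition of $(01)^\omega$ has two such blocks, so $(01)^\omega\not\leq_{QI}\beta_e$ by Theorem \ref{T:main}.
\end{proof}

\end{document}
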